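# Self-adjusting search trees: the depth-halving question

Claude

*Autonomous unpublished manuscript*

**Abstract.** A splay roughly halves the depth of every node on the search path. Sleator and Tarjan offered this in 1985 as the reason why splay trees are efficient. It has been asked several times since whether a depth-reduction guarantee of this kind is enough by itself.

We show that it is not. There is a rule that brings the accessed key to the root and halves every depth on the search path, up to an additive constant, yet has amortized cost $\Omega(n^{0.369})$. No depth-halving rule is worse than $O(\sqrt n)$. Even reducing every depth $D$ to $O(D^{0.51})$ does not give logarithmic cost. The answer changes if the guarantee is imposed on subtrees. Suppose that every $s$-node subtree of the rearranged path has height $O(s^{1-\varepsilon})$. Then the rule satisfies the access lemma for all fixed weights, and it is $(\log\log n)^{O(1)}$-competitive with the optimal offline tree. For Sleator's path-balance heuristic the ratio is $(\log\log n)^{1+o(1)}$. The proof develops the rank-differences and boxes that Dorfman, Kaplan, Kozma, and Zwick introduced for pairing heaps.

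## 1 Introduction

A self-adjusting binary search tree (BST) stores no balance information and restructures the search path after each access. The best known example is the splay tree of Sleator and Tarjan [12]. Its *access lemma* says that, for any positive weights $w$ with sum $W$, accessing $x$ has amortized cost $O(1+\log(W/w(x)))$. Logarithmic amortized cost and static optimality follow. The proof is a calculation about double rotations, and it does not show which global feature of splaying is responsible.

**The model.** The keys are $1,\dots,n$, with $n\ge4$. Depths and heights count nodes, so the root has depth 1. An access whose search path has $k$ nodes costs $k$. A *rule* then replaces the path by a BST on the same $k$ keys, called the *after-tree*. The subtrees hanging from the path are reattached in key order.

An offline algorithm may rearrange any connected set $Q$ of nodes that contains the root and the accessed key, at cost $|Q|$. The least total cost of serving a sequence $X$ in this way is $\mathrm{OPT}(X)$.

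**Depth halving.** Call a rule *$\varphi$-reducing* if each node of depth $D$ on the search path has depth at most $\varphi(D)$ in the after-tree. Splaying is $(D/2+O(1))$-reducing. Subramanian [13], Balasubramanian and Raman [1], and Georgakopoulos and McClurkin [8] asked whether a global depth-reduction property suffices for the guarantees of splay trees.

The closest earlier work is by Chalermsook, Goswami, Kozma, Mehlhorn, and Saranurak [3]. They proved the access lemma under a strict form of halving, which also requires that each node other than the accessed one gain only $O(1)$ descendants on the path. They suspected that halving alone is insufficient, and showed that the usual sum-of-logs potential cannot prove it sufficient. We settle the question: halving does not even give polylogarithmic cost.

**Theorem 1.** *Fix $0<\lambda<1$.*

1. *For every constant $c$, every $(\lambda D+c)$-reducing rule serves $m$ accesses at cost $O((m+n)\sqrt n)$.*
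2. *For every $\eta<\log(1+\lambda)/\log(2+2\lambda)$, some $(\lambda D+O(1))$-reducing rule has amortized cost $\Omega(n^\eta)$.*
3. *For every $0<\varepsilon<1/2$, some $O(D^{1-\varepsilon})$-reducing rule has amortized cost $\Omega(\log^{1/\varepsilon-1}n)$.*

*The rules in parts 2 and 3 move the accessed key to the root and depend only on the shape of the search path. The lower bounds hold for infinitely many $n$ and arbitrarily long sequences.*

For $\lambda=1/2$ the threshold in part 2 is $\log_3(3/2)>0.369$. It tends to $1/2$ as $\lambda\to1$, so no smaller exponent works in part 1 for all $\lambda$.

**Reducing the height of subtrees.** It remains to find a form of depth reduction that does suffice. By a *subtree* of the after-tree we mean a node with all its descendants in the after-tree. Nodes off the search path are not counted. Our main positive result is the following.

**Theorem 2.** *Fix $\kappa\ge1$ and $0<\varepsilon<1$. Suppose that in every after-tree of a rule, every subtree with $s$ nodes has height at most $\kappa s^{1-\varepsilon}$. From any initial tree, the cost of the rule on $X=(x_1,\dots,x_m)$ satisfies both of the following bounds.*

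1. *For all positive weights $w$ with sum $W$, it is*
$$O\Big(\sum_{t=1}^m\Big(1+\log\frac W{w(x_t)}\Big)+\sum_{x=1}^n\Big(1+\log\frac W{w(x)}\Big)\Big).$$
2. *For every constant $\eta>1/\varepsilon^2$, it is $O\big((\log\log n)^\eta\,(\mathrm{OPT}(X)+n)\big)$.*

The after-trees may otherwise be chosen by an adversary, and the accessed key need not become the root.

One such rule is Sleator's *path-balance* heuristic, which turns the search path into a balanced tree. The best published bound on its amortized cost is $O(\log n\cdot2^{\log^*n}(\log^*n)^2)$, due to Dorfman, Kaplan, Kozma, Pettie, and Zwick [6], who left its adaptive properties open. Path-balance meets our hypothesis for every $\varepsilon<1$. It is therefore statically optimal and $(\log\log n)^{1+o(1)}$-competitive. For comparison, Tango trees [5] and Greedy [10] are $O(\log\log n)$-competitive, and Chmel et al. [4] proved a ratio of $O(\log\log n\,(\log\log\log n)^2)$ for splay trees.

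**Search trees and heaps.** Our starting point is the analysis of forward pairing heaps by Dorfman, Kaplan, Kozma, and Zwick [7]. They give each node a concave function of its rank-difference to its parent. A link between siblings with comparable rank-differences releases potential. The other links are recorded in *boxes* of consecutive siblings, whose possible rank-differences become more restricted with each round.

To apply this to a BST, we rank keys by their depth in a reference tree and view the BST as a heap. This view is due to Chmel et al. [4], as is the idea of updating rank-differences lazily when the reference tree changes. Slowly growing functions of rank-differences also appear in [6] and in the work of Sinnamon and Tarjan [11].

The new ingredient is a form of box that survives an arbitrary shallow tournament. Each heap node carries a *label* that bounds its rank-difference from below. A box corresponds to a run of siblings with equal labels, and we charge for the boundaries of boxes through the total variation of the labels. Inside a box, each link either doubles the label of the loser or releases potential. The height condition ensures that few links cross a boundary.

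## 2 Analysis of depth-reducing rules

We first prove Theorem 1, whose upper bound uses rank-differences in their simplest form. Throughout, $\log$ has base 2.

### 2.1 Reducing depths

*Proof of Theorem 1, part 1.* The subtree of a node holds the keys of an open interval $(i,j)$ with integer ends. Give the node potential $j-i-1$. The total potential equals the sum of all depths, so it lies between $0$ and $n^2$.

Assume $c\ge0$ and consider an access of cost $k$. The depth $D$ of a path node changes by at most $c-(1-\lambda)D$. A hanging subtree is attached, both before and after the access, to the deeper of the at most two path keys adjacent to it in key order. Its depth therefore grows by at most $c$.

The potential thus changes by at most $cn-(1-\lambda)k^2/2$. Hence the costs $k_t$ satisfy $\sum_t k_t^2=O(n^2+mn)$, and the Cauchy–Schwarz inequality gives the claim. ∎

For the lower bounds we build a tree of switches, each of which flips whenever it is traversed. The long accesses follow a bit-reversal pattern, as in Wilber's lower bound [14].

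**Lemma 3.** *Let $q_1,q_2,\dots\ge2$ be integers, and put $P_j=q_1+\dots+q_j$ and $P_0=0$. Let $\varphi$ be nondecreasing. Suppose that $\varphi(D)\ge C\log(D+1)$ for a sufficiently large absolute constant $C$, and that*
$$j+q_j\le\varphi(P_{j-1}+1)\qquad\text{for all }j\ge1. \tag{1}$$
*Then some $\varphi$-reducing rule has amortized cost $\Omega(P_h/h)$ on $n=\sum_{j\le h}2^{j-1}q_j$ keys, for every $h\ge4$. The rule moves the accessed key to the root and depends only on the shape of the path.*

*Proof.* Take a perfect binary tree with levels $1,\dots,h$. Replace each vertex of level $j$ by a *block* of $q_j$ consecutive keys, in one of two states:

- If the block *points right*, its keys form a path of right-child edges. Its left child block hangs from its top key, and its right child block hangs from its bottom key.
- If the block *points left*, the arrangement is the mirror image.

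Any choice of states gives a BST, which we call a *block tree*.

Start at the root block and follow the directions in which the blocks point. Access the bottom key $x$ of the last block. The search path contains $h$ entire blocks, so it has $P_h$ nodes.

On a path of this shape, the rule first reverses the state of each of the $h$ blocks. Each of them, except the first, now hangs from the top key of the previous one. The keys of the level-$j$ block therefore have depth at most $j-1+q_j$. The result is a block tree $B$ in which $x$ is the top key of its block.

The rule then rotates $x$ to the root, which adds at most 1 to any depth. A path key of level $j$ has moved from depth at least $P_{j-1}+1$ to depth at most $j+q_j$. By (1), this respects $\varphi$.

On paths with at most four nodes, the rule splays. On all remaining paths it makes the accessed key the root and sends depth $D$ to depth $O(\log(D+1))$. To do so, it splits the keys on each side, in order of depth, into groups of sizes $1,2,4,\dots$, and hangs the groups as balanced trees along a spine. The lengths $P_h$ are distinct and exceed four, so this defines a single rule for all $h$.

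It remains to return to $B$. The rotations of $x$ rearranged only the $h$ top keys of the reversed blocks, and these form a connected set containing the root. Levy and Tarjan [9, Theorem 3.4 and its proof] show that any BST on $h\ge4$ keys can be turned into any other by $O(h)$ splays, each on a path of at most four nodes. Applying this to the $h$ top keys restores $B$.

Thus $O(h)$ accesses, of total cost at least $P_h$, lead from one block tree to another. This can be repeated indefinitely. ∎

*Proof of Theorem 1, parts 2 and 3.* For part 2, take $q_j=\lceil\gamma^j\rceil$ with $1<\gamma<1+\lambda$. Then $P_{j-1}\ge(\gamma^j-\gamma)/(\gamma-1)$ and $\lambda/(\gamma-1)>1$. So Lemma 3 applies to $\varphi(D)=\lambda D+c$ for a large constant $c$.

Here $n=\Theta((2\gamma)^h)$ and $P_h=\Theta(\gamma^h)$. The amortized cost is $\Omega(n^{\log\gamma/\log(2\gamma)}/\log n)$, and we choose $\gamma$ close enough to $1+\lambda$.

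For part 3, take $q_j=1+\lceil j^{1/\varepsilon-1}\rceil$. Then $P_{j-1}+1=\Theta(j^{1/\varepsilon})$ and $j+q_j=O(j^{1/\varepsilon-1})$. So Lemma 3 applies to $\varphi(D)=cD^{1-\varepsilon}$ for a large $c$. Since $h=\Theta(\log n)$, the claim follows. ∎

### 2.2 The main result

We now prove Theorem 2. Put $\theta=1/(1-\varepsilon)$ and fix a constant $a>1/\varepsilon$, so that $(a-1)(\theta-1)>1$. Hidden constants may depend on $\kappa$, $\varepsilon$, and $a$. Define
$$f(t)=\big(\ln(t+e^a)\big)^a-a^a\qquad(t\ge0).$$

The function $f$ is increasing and concave, and $f(0)=0$. It is therefore subadditive, and $|f(2s)-f(2t)|\le2|f(s)-f(t)|$. For each fixed $0<\gamma\le1$ we have $f(t)=O(t^\gamma)$ on all of $[0,\infty)$. For $t\ge1$ we have $f'(t)=\Theta((1+\ln t)^{a-1}/t)$. In particular, there is a constant $c_0$ with
$$\log t-\log s\le c_0\,(f(t)-f(s))\qquad(1\le s\le t). \tag{2}$$

The height condition enters only through the next lemma. The *variation* of a sequence is the sum of the absolute differences of its consecutive terms.

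Let $g$ be a real function on the $k+1$ external leaves of an after-tree. Write $\operatorname{Var}(g)$ for its variation in left-to-right order. For a node $v$ of the after-tree, let $\operatorname{osc}_v(g)$ be the maximum minus the minimum of $g$ over the leaves below $v$.

**Lemma 4.**

1. *If $g$ differs on $\chi$ pairs of adjacent leaves, then for every $s\ge1$ at most $s\chi+O(k/s^{\theta-1})$ nodes have $\operatorname{osc}_v(g)>0$.*
2. *For every constant $\delta>0$, $\ \sum_v f(\operatorname{osc}_v(g))\le\delta k+O(\operatorname{Var}(g))$.*
3. *There is a constant $c_1$ such that if $g\ge1$, then $\ \sum_v\operatorname{osc}_v(\log g)\le k/4+c_1\operatorname{Var}(f\circ g)$.*

*Proof.* Nodes of the same height $h$ have disjoint subtrees, each with at least $(h/\kappa)^\theta$ nodes. Their number is thus $n_h=O(k/h^\theta)$, and their leaves form disjoint intervals.

For part 1, each height $h\le s$ contributes at most $\chi$ nodes. The larger heights contribute at most $\sum_{h>s}n_h=O(k/s^{\theta-1})$.

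For part 2, choose $\gamma>0$ with $\theta(1-\gamma)>1$. The oscillations at height $h$ sum to at most $\operatorname{Var}(g)$. By $f(t)=O(t^\gamma)$ and Hölder's inequality, this height contributes $O(n_h^{1-\gamma}\operatorname{Var}(g)^\gamma)$. The sum over $h$ is $O(k^{1-\gamma}\operatorname{Var}(g)^\gamma)$, which is at most $\delta k+O(\operatorname{Var}(g))$.

For part 3, let $\chi(t)$ count the adjacent pairs of leaves on which the indicator of $g>t$ differs. Let $N(t)$ count the nodes below which this indicator is not constant. Then
$$\sum_v\operatorname{osc}_v(\log g)=\int_1^\infty\frac{N(t)}{t\ln2}\,dt,\qquad \operatorname{Var}(f\circ g)=\int_1^\infty\chi(t)f'(t)\,dt.$$
Bound $N(t)$ by part 1 with $s=\tau(1+\ln t)^{a-1}$, for a constant $\tau\ge1$. Since $s/t=O(\tau f'(t))$, the term $s\chi(t)$ contributes $O(\tau\operatorname{Var}(f\circ g))$. Since $(a-1)(\theta-1)>1$, the other term gives a convergent integral of value $O(k/\tau^{\theta-1})$. This is at most $k/4$ for large $\tau$. ∎

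**The heap.** Let $T$ be the tree maintained by the rule. Its external leaves are the *slots* $0,\dots,n$, where key $x$ lies between slots $x-1$ and $x$.

Let $R$ be a *reference* BST on the same keys. The *rank* $r(x)$ of a slot $x\ge1$ is the depth of key $x$ in $R$, and $r(0)=0$. Every interval of slots has a unique slot of least rank. This is slot 0 if the interval contains it, and otherwise the lowest common ancestor of the interval in $R$.

The *winner* of a node of $T$ is the slot of least rank below it, and a slot is its own winner. At an internal node the winners of the two children meet, and the one of larger rank is the *loser*.

Each slot $y\ne0$ loses at exactly one node. The winner there is its *parent* $p(y)$, and its *rank-difference* is $rd(y)=r(y)-r(p(y))\ge1$. We list the children of a slot in the top-to-bottom order of the nodes at which they lose.

**The potential.** For the analysis, each slot $y$ stores a number $d(y)$ and a label $\ell(y)$, with $1\le\ell(y)\le d(y)$. Slot 0 always has $d(0)=\ell(0)=1$. When $R$ is fixed, $d(y)$ will equal $rd(y)$. When $R$ changes, $d(y)$ may be out of date. Define the *base* of $y$ as $b(y)=r(y)-d(y)$.

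For a slot $u$ with children $y_1,y_2,\dots$, let $V(u)$ be the variation of
$$f(2d(u)),\ f(\ell(y_1)),\ f(\ell(y_2)),\ \dots$$
With $\beta=2c_1$ and $\alpha=6\beta+2c_0$, the potential is
$$\Phi=\alpha\sum_y f(d(y))\;-\;\sum_y\log\ell(y)\;+\;\beta\sum_uV(u).$$
We call its three terms the *node*, *label*, and *box* potentials. By (2), $\Phi\ge0$.

**A single access.** Consider an access to $x$ of cost $k$, with $R$ fixed. The *participants* are the winners of the $k+1$ subtrees hanging from the search path, where a subtree may be a single slot. They correspond to the external leaves of the after-tree.

Let $z_0=0,z_1,\dots,z_j$ be the distinct winners along the search path from the top, and let $z_{j+1}$ be the loser at $x$. For $i\le j$, the path nodes won by $z_i$ are consecutive, and $z_{i+1}$ loses at the last of them. Let $S_i$ be the sequence of losers at the others. Then $S_i,z_{i+1}$ is a prefix of the list of children of $z_i$.

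Ordering the participants by the depth at which their subtrees hang gives
$$S_0,\ z_0,\ S_1,\ z_1,\ \dots,\ S_j,\ z_j,\ z_{j+1}. \tag{3}$$
Their left-to-right order runs down the left side of the path and up the right side. It is thus a subsequence of (3) followed by the reverse of (3). Consequently, *the variation of any function in left-to-right order is at most twice its variation along (3)*.

The access removes the prefixes $S_i,z_{i+1}$ from their lists. Each participant $y\neq0$ then loses at its own node of the after-tree, to a participant $p'(y)$. New children precede the remaining old ones, and no other slot changes its parent. For each participant $y\ne0$ we set
$$d'(y)=r(y)-r(p'(y)),\qquad \ell'(y)=\min\{d'(y),\,2d(p'(y))\}.$$
Unprimed quantities refer to the state before the access. Define
$$e(y)=|b(y)-b(p'(y))|,\qquad E=\sum_y f(e(y)),\qquad Z=\sum_{i=0}^{j+1}f(d(z_i)).$$
Here and in the next proof, $y$ ranges over the $k$ participants other than 0.

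**Lemma 5.** *The access changes the potential by $\Delta\Phi\le-3k/4+O(Z+E)$.*

*Proof.* Let $u=p'(y)$. Then
$$d'(y)+d(u)=d(y)+b(y)-b(u)\le d(y)+e(y).$$
Define the *saving* of $y$ as $\sigma(y)=f(d(y))+f(e(y))-f(d'(y))$, and let $\Sigma=\sum_y\sigma(y)$. By subadditivity,
$$\sigma(y)\ge f(d'(y)+d(u))-f(d'(y))\ge0.$$

We claim that
$$0\le f(2d(u))-f(\ell'(y))\le2\sigma(y). \tag{4}$$
This is clear if $\ell'(y)=2d(u)$. Otherwise $\ell'(y)=d'(y)<2d(u)$, and the middle expression is at most $f(d'(y)+2d(u))-f(d'(y))$. By concavity, this is at most $2\sigma(y)$.

For $i\le j$, let $V_i$ be the part of $V(z_i)$ contributed by the sequence from $f(2d(z_i))$ through $f(\ell(z_{i+1}))$. We consider the three potentials in turn.

*Node potential.* The change is exactly $\alpha(E-\Sigma)$.

*Label potential.* By (2), (4), and $\ell(u)\le d(u)$,
$$\log\ell'(y)\ge1+\log\ell(u)-2c_0\sigma(y).$$
Both $y$ and $u$ lie below the node $v$ of the after-tree at which $y$ loses. Hence $\log\ell(y)-\log\ell(u)\le\operatorname{osc}_v(\log\ell)$. By Lemma 4(3), the change is at most
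$$-k+2c_0\Sigma+k/4+c_1\operatorname{Var}(f\circ\ell).$$

To bound the variation, look at the stretch $z_{i-1},S_i,z_i$ of (3), omitting $z_{i-1}$ if $i=0$. The values of $f\circ\ell$ on it agree with the sequence defining $V_i$, except at the two ends. Each of the end values is at most $2f(d(z))$ for some $z\in\{z_{i-1},z_i,z_{i+1}\}$. The final step from $z_j$ to $z_{j+1}$ contributes at most $Z$.

The variation along (3) is therefore at most $\sum_iV_i+O(Z)$. So the label potential changes by at most
$$-3k/4+2c_0\Sigma+2c_1\sum_iV_i+O(Z).$$

*Box potential.* We update $\sum_uV(u)$ in three steps.

1. Remove the prefixes. By the triangle inequality, $V(z_i)$ drops by at least $V_i-|f(2d(z_i))-f(\ell(z_{i+1}))|$. The total change is at most $-\sum_iV_i+O(Z)$.
2. Insert the new children one at a time at the front of their lists. Inserting $y$ into the list of $u$ adds at most $2|f(2d(u))-f(\ell'(y))|$. By (4), the total is at most $4\Sigma$.
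3. Replace each first term $f(2d(y))$ by $f(2d'(y))$. This adds at most $2|f(d'(y))-f(d(y))|\le2\sigma(y)+2f(e(y))$.

The box potential thus changes by at most $\beta(-\sum_iV_i+6\Sigma+2E)+O(Z)$.

Add the three bounds. The terms in $\sum_iV_i$ cancel because $\beta=2c_1$, and the terms in $\Sigma$ cancel because $\alpha=6\beta+2c_0$. ∎

**A fixed reference tree.** We prove part 1 of Theorem 2. Give key $i$ the weight $w(i)+w(i+1)$, where $w(n+1)=0$. Build $R$ by placing a weighted median at the root and recursing. The weight of a subtree at least halves at each level, so slots $x-1$ and $x$ both have rank at most
$$L(x)=2+\log(W/w(x)).$$

Start with $d(y)=rd(y)$ for $y\ne0$, and with all labels equal to 1. Then $\Phi=O(\sum_xL(x))$ initially. Accesses preserve the equality $d(y)=rd(y)$.

Consider an access to $x$. One child subtree of $x$ contains slot $x-1$, and the other contains slot $x$. Hence $r(z_{j+1})\le L(x)$. It follows that
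$$\sum_id(z_i)=1+r(z_{j+1})=O(L(x)),$$
and so $Z=O(L(x))$.

The base equals $r(z_i)$ throughout $S_i$, and it equals $r(z_i)-d(z_i)$ at $z_i$. The ranks $r(z_i)$ increase with $i$. The variation of $b$ along (3) is therefore at most $r(z_{j+1})+2\sum_id(z_i)=O(L(x))$.

Since $e(y)\le\operatorname{osc}_v(b)$ at the node $v$ where $y$ loses, Lemma 4(2) gives $E\le\delta k+O(L(x))$. For a small enough constant $\delta$, Lemma 5 now yields the access lemma:
$$k+2\Delta\Phi\le O(L(x)).$$
Summing over the accesses and using $\Phi\ge0$ proves part 1. ∎

**A changing reference tree.** For part 2, take $a=\varepsilon\eta>1/\varepsilon$. Bose, Collette, Fagerberg, and Langerman [2, Theorem 5] show that any BST execution can be simulated, with constant-factor overhead, by one whose tree always has height $O(\log n)$.

Let $R$ follow such a simulation of an optimal execution. Its height is at most $H=O(\log n)$, and the sets $Q_t\ni x_t$ that it rearranges satisfy $\sum_t|Q_t|=O(\mathrm{OPT}(X)+n)$. At each time we first perform the access in $T$ and then rearrange $R$.

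Start with all $d(y)$ and $\ell(y)$ equal to 1, and leave them unchanged when $R$ changes. Then $d(y)\le H$ and $e(y)\le2H$ always hold. Put $F=f(2H)=O((\log\log n)^a)$.

We need one more potential to track the values that are out of date. For each slot $u$, form a sequence consisting of $r(u)$ followed by the bases of the children to the left of $u$, in list order. Form a second sequence in the same way for the children to the right of $u$. A *break* is a pair of unequal consecutive terms in one of these sequences. Let $\Psi$ be the total number of breaks. Initially $\Phi=O(n)$ and $\Psi\le n$.

*An access in $T$.* Let $Q$ be the set that $R$ is about to rearrange. We have $j\le r(z_j)\le r(x)\le|Q|$, so $Z=O(F|Q|)$.

Let $\chi$ count the adjacent participants, in left-to-right order, that have different bases. The members of $S_i$ on one side of $z_i$ are consecutive in this order. So all but $O(|Q|)$ of the $\chi$ pairs are breaks inside some $S_i$.

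Removing the prefixes destroys these breaks and creates at most two for each $i$. A new child of $u$ has base $r(u)$, so inserting it creates none. Hence
$$\Delta\Psi\le-\chi+O(|Q|).$$

By Lemma 4(1), $E\le Fs\chi+O(Fk/s^{\theta-1})$. Take $s$ to be a large constant times $F^{1/(\theta-1)}$. Lemma 5 then gives
$$\Delta\Phi\le-k/2+G\chi+O(F|Q|),$$
for some $G=\Theta(F^{\theta/(\theta-1)})=\Theta(F^{1/\varepsilon})$ that is the same for all accesses. Therefore
$$\Delta(\Phi+G\Psi)\le-k/2+O(G|Q|). \tag{5}$$

*A rearrangement of $R$.* Call the slots of $Q\cup\{0\}$ *high* and the others *low*. Each maximal interval of low slots is a subtree of $R$ hanging from $Q$. All its ranks, and hence all its bases, shift by the same amount.

A node of $T$ with only low slots below it therefore keeps its winner and its loser. Every other node has a high winner both before and after the change, because $Q$ is closed under taking ancestors in $R$. So for each low slot $u$, the list of children, the value $V(u)$, and the breaks are all unchanged.

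The high slots and their ancestors in $T$ form a tree with $|Q|+1$ leaves. It has $|Q|$ branching nodes, and its other internal nodes form $O(|Q|)$ chains. At a chain node, the loser is the winner of the child that has only low slots below it. This loser does not change, and neither does the side of its parent on which it lies.

Thus, before and after the change, the lists of the high slots are concatenations of the same $O(|Q|)$ segments: one for each chain, and one for each high slot other than 0. Only $O(|Q|)$ terms of $\sum_uV(u)$ can change, so $\Delta\Phi\le O(F|Q|)$.

Finally, consider two consecutive losers on the same side of a chain. Their subtrees are adjacent intervals of low slots, so their bases shift equally. New breaks can therefore arise only at the ends of segments, and $\Delta\Psi\le O(|Q|)$. Hence
$$\Delta(\Phi+G\Psi)\le O(G|Q|). \tag{6}$$

Summing (5) and (6) bounds the total cost by $O(G\,(\mathrm{OPT}(X)+n))$. Since $G=O((\log\log n)^{a/\varepsilon})=O((\log\log n)^\eta)$, part 2 follows. ∎

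**Other rules.** The proof of Theorem 2 uses only that an after-tree has $O(k/h^\theta)$ nodes of height $h$, for some $\theta>1$. It does not cover splaying itself, whose after-trees can have linear height. We have also not treated weights that change over time, which the working-set bound requires.

We leave three questions open. What is the exact worst-case exponent in Theorem 1 for $\lambda=1/2$? Does it suffice that every $s$-node subtree of the after-tree have height at most $s/2+O(1)$? Are the rules of Theorem 2 constant-competitive?
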